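# A short proof of the Fagnola–Rebolledo entropy production formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fagnola and Rebolledo expressed the entropy production of a norm-continuous quantum Markov semigroup by a trace formula involving only the completely positive part of its generator. Their proof uses analytic perturbation theory for eigenvalues and eigenprojections. We give a short proof that uses no spectral perturbation theory. We write the relative entropy as the integral of a nonnegative function and pass to the limit with one elementary operator inequality. The proof covers infinite entropy production and gives one half of the formula without any hypothesis on supports.

## 1. The theorem

We use the setting of [1]. Let $\mathsf h$ be a separable complex Hilbert space, of finite or infinite dimension. Let $\mathcal T$ be a norm-continuous quantum Markov semigroup on $\mathcal B(\mathsf h)$, with a faithful normal invariant state $\rho$ that commutes with a given conjugation $\theta$.

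Fix a special GKSL representation of the generator [8, Theorem 30.16]. We use only that the predual generator has the form
$$
\mathcal L_*(\eta)=G\eta+\eta G^*+\sum_\ell L_\ell\,\eta\,L_\ell^*,\qquad \operatorname{tr}(\rho L_\ell)=0,
$$
where $G$ and the $L_\ell$ are bounded and $\sum_\ell L_\ell^*L_\ell$ converges strongly.

Diagonalising $\rho$ on the real Hilbert space of $\theta$-fixed vectors gives $\rho=\sum_j\rho_j|e_j\rangle\langle e_j|$ with $\theta e_j=e_j$. On $\mathsf h\otimes\mathsf h$ put
$$
r=\sum_j\rho_j^{1/2}\,e_j\otimes e_j,\qquad D=|r\rangle\langle r|.
$$
The forward and backward two-point states have densities
$$
A_t=(I\otimes\mathcal T_{*t})(D),\qquad B_t=(\mathcal T_{*t}\otimes I)(D).
$$
The operators denoted $\overrightarrow\Phi_*(D)$ and $\overleftarrow\Phi_*(D)$ in [1] are
$$
X=\sum_\ell(1\otimes L_\ell)D(1\otimes L_\ell)^*,\qquad
Y=\sum_\ell(L_\ell\otimes1)D(L_\ell\otimes1)^*.
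$$

Let $a,b$ be positive trace-class operators of equal trace, with orthonormal eigenbases $au_i=\alpha_iu_i$ and $bv_j=\beta_jv_j$. Their relative entropy is the usual sum of nonnegative terms (cf. [6])
$$
S(a,b)=\sum_{i,j}|\langle u_i,v_j\rangle|^2\Big(\alpha_i\log\frac{\alpha_i}{\beta_j}-\alpha_i+\beta_j\Big)\in[0,\infty].\tag{1}
$$
Terms of weight zero are omitted, $0\log(0/\beta)=0$ for $\beta\ge0$, and $\alpha\log(\alpha/0)=\infty$ for $\alpha>0$. In finite rank, (1) equals $\operatorname{Tr}[a(\log a-\log b)]$ if $\operatorname{supp}a\subseteq\operatorname{supp}b$, and $+\infty$ otherwise.

The *entropy production* is
$$
\mathbf{ep}(\mathcal T,\rho)=\limsup_{t\downarrow0}\frac{S(A_t,B_t)}{t}.
$$
The hypothesis of [1], which we need only near $t=0$, is the following.

> **(FBS)** For every $t$ in some interval $(0,t_0)$, the supports of $A_t$ and $B_t$ coincide and are finite-dimensional.

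The common support may depend on $t$, and no uniform bound on its dimension is assumed.

**Theorem.**

**(a)** *Without any assumption on supports, $\liminf_{t\downarrow0}S(A_t,B_t)/t\ge S(X,Y)$.*

**(b)** *Under (FBS), $X$ and $Y$ have finite rank, and*
$$
\mathbf{ep}(\mathcal T,\rho)=\lim_{t\downarrow0}\frac{S(A_t,B_t)}t=S(X,Y)=\frac12\operatorname{Tr}\big[(X-Y)(\log X-\log Y)\big].\tag{2}
$$

As usual, the last trace is taken on the common support of $X$ and $Y$, and means $+\infty$ if their supports differ.

## 2. Previous work and what is new

Part (b) is the main theorem of Fagnola and Rebolledo [1, Theorem 5]. Their proof uses Rellich's theorem to choose analytic eigenvalues and eigenprojections of $A_t$. Four lemmas then do the following:

1. They bound $\log A_t$ on its support.
2. They differentiate the leading spectral term by contour integration.
3. They identify the limits of the next eigenprojections, after a change of GKSL representation.
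4. They eliminate the terms containing $G$.

I know of no other proof in this generality. The sequel [2] quotes the formula and applies it, and Bolaños-Servín and Quezada [3] compute the entropy production of circulant semigroups.

Two more recent works treat related questions in finite dimension. Grace and Guha [4] expand the relative entropy to first order under support-extending perturbations, using perturbation theory for roots of singular matrices. Salzmann, Lami, Plenio and Huelga [5] express a Stein exponent through the derivative of the relative entropy of two Lindblad evolutions. That derivative is taken at positive definite initial states, whereas $D$ is pure.

**The main contribution here is the proof.** It never follows an eigenvector or an eigenprojection as $t$ varies. Rellich's theorem, the contour integrals and the change of representation all disappear. The limit comes from the two-sided bound (6) below, which is an instance of $2xy\le x^2+y^2$, followed by Fatou's lemma and dominated convergence. No result of [1] is used, and neither is monotonicity, convexity or semicontinuity of the relative entropy.

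Part (a) is a by-product that is not in [1]. It settles the case $\operatorname{supp}X\ne\operatorname{supp}Y$, which can occur under (FBS) and is not discussed in the original proof. Section 4, which the proof does not need, shows that neither half of (FBS) can be dropped.

Two ideas are retained from [1]: the flip symmetry (Proposition 5 there) and the use of a polynomial lower bound on the nonzero eigenvalues (Lemma 1 there). We obtain that bound from Newton's identities. The resolvent integral for the logarithm is classical.

## 3. The proof

Let $F$ be the flip $u\otimes v\mapsto v\otimes u$, a self-adjoint unitary, and let $Q=1-D$. Scalars stand for multiples of the identity. We use three immediate consequences of the definitions.

* Since $Fr=r$, we have $B_t=FA_tF$ and $Y=FXF$.
* Since $\langle r,(1\otimes L_\ell)r\rangle=\operatorname{tr}(\rho L_\ell)=0$, we have $Xr=Yr=0$.
* The map $I\otimes\mathcal L_*$ is bounded on the trace class, so $A_t=e^{t(I\otimes\mathcal L_*)}(D)$ is an everywhere convergent power series. With $g=(1\otimes G)r$, we have in trace norm
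$$
A_t=D+t\big(X+|g\rangle\langle r|+|r\rangle\langle g|\big)+O(t^2).\tag{3}
$$

**Lemma 1.** *Let $a\ge0$ be trace class, let $b=FaF$, and put $f(s)=\operatorname{Tr}[(a-b)(b+s)^{-1}]$ for $s>0$. Then*
$$
0\le f(s)\le\frac{\operatorname{Tr}[(a-b)^2]}{s^2},\qquad S(a,b)=\int_0^\infty f(s)\,ds.\tag{4}
$$
*If $a$ has finite rank, then also $S(a,b)=\frac12\operatorname{Tr}[(a-b)(\log a-\log b)]$.*

*Proof.* Let $(u_i)$ be an orthonormal eigenbasis of $a$, with eigenvalues $\lambda_i$. Then $(Fu_i)$ is an eigenbasis of $b$ with the same eigenvalues. The weights $w_{ij}=|\langle u_i,Fu_j\rangle|^2$ are symmetric, with row sums $1$. Symmetrising an absolutely convergent sum gives
$$
f(s)=\sum_{i,j}w_{ij}\frac{\lambda_i-\lambda_j}{\lambda_j+s}
=\frac12\sum_{i,j}w_{ij}\frac{(\lambda_i-\lambda_j)^2}{(\lambda_i+s)(\lambda_j+s)}.
$$
The bounds follow, because $\sum w_{ij}(\lambda_i-\lambda_j)^2=\operatorname{Tr}[(a-b)^2]$. Integrating the nonnegative terms gives
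$$
\int_0^\infty f(s)\,ds=\frac12\sum_{\lambda_i\ne\lambda_j}w_{ij}(\lambda_i-\lambda_j)(\log\lambda_i-\log\lambda_j).
$$
This is (1), symmetrised in $i$ and $j$. In finite rank it is also $\frac12\operatorname{Tr}[(a-b)(\log a-\log b)]$ expanded in the two bases, both being $+\infty$ if the supports differ. ∎

**Lemma 2.** *Suppose that $A_t$ has finite rank for each $t\in(0,t_0)$. Then there are integers $n,m\ge1$ such that, for all small $t>0$, $A_t$ has rank $n$ and its nonzero eigenvalues are at least $t^m$.*

*Proof.* Let $p_k(t)\ge0$ be the $k$-th elementary symmetric function of the eigenvalues of $A_t$. It vanishes exactly when $\operatorname{rank}A_t<k$. By Newton's identities it is a fixed polynomial in $\operatorname{Tr}A_t,\dots,\operatorname{Tr}A_t^k$, so it extends to an entire function of $t$.

The zero sets of the $p_k$ cover $(0,t_0)$, and a nonzero entire function has at most countably many zeros. Hence some $p_k$ vanishes identically. Let $n+1$ be the least such index; $n\ge1$ because $p_1=1$.

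Since $p_n$ vanishes to at most finite order at $0$, we have $p_n(t)\ge t^m$ for some $m\ge1$ and all small $t>0$. For these $t$ the rank is $n$, and $p_n(t)$ is the product of the nonzero eigenvalues. Each factor is at most $1$, so each is at least $t^m$. ∎

**Proof of the theorem.** Put $a_t=A_t/t$ and $b_t=B_t/t$, and let
$$
f_t(s)=\operatorname{Tr}\big[(a_t-b_t)(b_t+s)^{-1}\big],\qquad
f_0(s)=\operatorname{Tr}\big[(X-Y)(Y+s)^{-1}\big].
$$
By Lemma 1 and the homogeneity of (1), these functions are nonnegative and
$$
\frac{S(A_t,B_t)}t=\int_0^\infty f_t(s)\,ds,\qquad S(X,Y)=\int_0^\infty f_0(s)\,ds.\tag{5}
$$

For every vector $x$,
$$
2|\langle r,x\rangle|\,|\langle g,x\rangle|\le\frac1{2t}|\langle r,x\rangle|^2+2t\|g\|^2\|x\|^2.
$$
So (3) gives a constant $C$ such that, for $0<t\le1$,
$$
\boxed{\ \frac{D}{2t}+X-Ct\ \le\ a_t\ \le\ \frac{2D}{t}+X+Ct.\ }\tag{6}
$$
Conjugating by $F$ gives the same bounds for $b_t$, with $Y$ in place of $X$.

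*Part (a).* Fix $s>0$. Inversion reverses the order of positive invertible operators. Hence, when $Ct<s$,
$$
\Big(\frac{2D}t+Y+s+Ct\Big)^{-1}\le(b_t+s)^{-1}\le\Big(\frac D{2t}+Y+s-Ct\Big)^{-1}.
$$
Since $Yr=0$, both outer operators are block diagonal on $\mathbb Cr\oplus r^\perp$, and both tend in norm to $Q(Y+s)^{-1}Q$ as $t\downarrow0$. Therefore so does $(b_t+s)^{-1}$.

By (3), $a_t-b_t$ converges in trace norm to an operator $\Delta$ with $Q\Delta Q=X-Y$. Thus
$$
f_t(s)\longrightarrow\operatorname{Tr}\big[\Delta\,Q(Y+s)^{-1}Q\big]=f_0(s).\tag{7}
$$
Fatou's lemma and (5) give (a).

*Part (b).* Assume (FBS), take $n,m$ from Lemma 2, and let $t$ be small. The operator $X=\lim Qa_tQ$ has rank at most $n$, and hence so does $Y$. Lemma 1 gives the last equality in (2). If $S(X,Y)=\infty$, the other equalities follow from (a).

Otherwise $\operatorname{supp}X\subseteq\operatorname{supp}Y$. The ranks are finite, so $X\le cY$ for some $c\ge4$. By (6),
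$$
a_t\le c\Big(\frac D{2t}+Y\Big)+Ct\le c\,(b_t+Ct)+Ct\le K(b_t+t),
$$
with $K$ independent of $t$.

Let $v_1,\dots,v_n$ be an orthonormal eigenbasis of $b_t$ on its support. By Lemma 2, the eigenvalues satisfy $\beta_j\ge t^{m-1}\ge t^m$. By (FBS), $a_t$ vanishes on the kernel of $b_t$. Therefore
$$
f_t(s)\le\operatorname{Tr}\big[a_t(b_t+s)^{-1}\big]
=\sum_{j=1}^n\frac{\langle v_j,a_tv_j\rangle}{\beta_j+s}
\le K\sum_{j=1}^n\frac{\beta_j+t}{\beta_j+s}
\le nK\Big(1+\frac t{t^m+s}\Big).\tag{8}
$$

Split the first integral in (5) at $s=t$. By (8),
$$
\int_0^tf_t(s)\,ds\le nK\,t\,\big(1+\log(1+t^{1-m})\big)\longrightarrow0.
$$
For $s\ge t$, (8) and (4) give $f_t(s)\le\min(2nK,M/s^2)$, where $M$ bounds the convergent quantity $\operatorname{Tr}[(a_t-b_t)^2]$. This majorant is integrable on $(0,\infty)$. By (7) and dominated convergence,
$$
\int_t^\infty f_t(s)\,ds\longrightarrow\int_0^\infty f_0(s)\,ds=S(X,Y).
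$$
This proves (2). ∎

## 4. The role of (FBS)

In these examples $\theta$ is coordinatewise conjugation and $G=-iH-\frac12\sum_\ell L_\ell^*L_\ell$.

**Example 1: the value $+\infty$ occurs under (FBS).** Take a one-way cycle, as in the closing remark of [1, §7.2]: $\mathsf h=\mathbb C^3$, $\rho=1/3$, $H=0$ and $L_j=|e_{j+1}\rangle\langle e_j|$, with indices mod $3$. Let $\Pi_k$ be the projection onto the span of the three vectors $e_j\otimes e_{j+k}$. Then
$$
A_t=e^{-t}\Big(D+\frac13\sum_{k\ge1}\frac{t^k}{k!}\Pi_k\Big)
$$
is invertible for $t>0$, so (FBS) holds. But $X=\Pi_1/3$ and $Y=\Pi_2/3$ have orthogonal supports, and both sides of (2) are $+\infty$.

**Example 2: finite rank alone does not suffice.** Take $\mathsf h=\mathbb C^2$, $\rho=1/2$, no operators $L_\ell$, and
$$
H=\sigma=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
$$
The unit vector $r'=(1\otimes\sigma)r$ satisfies $Fr'=-r'$. Hence $A_t$ and $B_t$ are the projections onto $(\cos t)\,r\mp i(\sin t)\,r'$. They are distinct for $0<t<\pi/2$, so $\mathbf{ep}=\infty$, although $X=Y=0$.

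**Example 3: equal supports alone do not suffice.** Let $\mathsf h=\bigoplus_{k\ge1}\mathbb C^2$. Let $\sigma_k$ act as $\sigma$ on the $k$-th summand and as $0$ on the others. Take
$$
\rho=\sum_k2^{-k-1}\sigma_k^2,\qquad H=\sum_k\sigma_k,\qquad L_k=\gamma_k^{1/2}\sigma_k,\qquad\gamma_k=e^{-2^k}.
$$
The state $\rho$ is faithful and invariant. Since $(\sigma_k\otimes1)r=-(1\otimes\sigma_k)r$, we have $X=Y$.

Fix $0<t<\pi/2$. Let $r_k,r_k'$ be the vectors of Example 2 for the $k$-th summand, and put
$$
x_k=(\cos t)\,r_k-i(\sin t)\,r_k',\qquad
y_k=(\cos t)\,r_k'-i(\sin t)\,r_k,\qquad
c_k=2^{-k}e^{-\gamma_kt}.
$$
The vectors $x_k,y_k$ form an orthonormal family. Since $G$ commutes with every $L_k$, summing the exponential series gives
$$
A_t=|\psi\rangle\langle\psi|+\sum_kc_k\Big((\cosh(\gamma_kt)-1)\,|x_k\rangle\langle x_k|+\sinh(\gamma_kt)\,|y_k\rangle\langle y_k|\Big),
\qquad\psi=\sum_kc_k^{1/2}x_k.
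$$
The support of $A_t$ is the closed span of all the $r_k$ and $r_k'$. This space is $F$-invariant, so it is also the support of $B_t$.

Since $|\langle Fy_k,x_k\rangle|=\sin2t$, we have
$$
\mu_k:=\langle Fy_k,A_tFy_k\rangle\ge c_k\sin^22t,\qquad
\nu_k:=\langle Fy_k,B_tFy_k\rangle=c_k\sinh(\gamma_kt).
$$
Relative entropy does not increase under a projective measurement [7]. Therefore
$$
S(A_t,B_t)\ge\sum_k\Big(\mu_k\log\frac{\mu_k}{\nu_k}-\mu_k+\nu_k\Big).
$$
As $k\to\infty$ we have $\log(\mu_k/\nu_k)\ge2^k-O(1)$ and $\mu_k\to0$. The terms of the series thus have lower limit at least $\sin^22t>0$, and it diverges. So $\mathbf{ep}=\infty$, while $S(X,Y)=0$.

Finite dimensionality of the supports was imposed in [1] in order to apply perturbation theory. This example shows that the formula itself can fail without it.
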